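# Three colours suffice in the Seurat game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot and Hirsch conjectured that a fixed number of colours suffices to distinguish any two non-isomorphic finite digraphs in their Seurat game. They proved this with three colours, assuming the degree-associated reconstruction conjecture. We prove it with three colours unconditionally, for all finite binary structures. We also show that every such structure is defined up to isomorphism by a monadic second-order sentence with two set variables and nine individual variables. The number of set variables is optimal.

## 1. Introduction

A *structure* is a finite set with finitely many binary relations. This includes graphs and digraphs, with or without loops. Structures being compared have the same signature.

The Seurat game $\mathbf G^k(G,H)$ of Egrot and Hirsch [1, 2] uses $k$ colours. Each colour is painted on a subset of $G$ and a subset of $H$, initially empty. In each round, $\forall$ erases one colour and repaints it on a subset of either structure. Then $\exists$ repaints it on a subset of the other. The *palette* of a vertex is the set of colours on it. Player $\forall$ wins if, at the end of some round,

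- **(C1)** some palette occurs in exactly one of the structures; or
- **(C2)** for some relation $E$ and palettes $P_1,P_2$, exactly one structure has an $E$-edge from a vertex with palette $P_1$ to a vertex with palette $P_2$.

Player $\exists$ wins if this never happens.

### Previous results

Conjecture 1.1 of [1] asserts that, for some fixed $k$, player $\forall$ wins $\mathbf G^k(G,H)$ for all non-isomorphic digraphs $G,H$. The best results I know of are the following, all from [1].

- One colour is not enough, while $\lceil\log_2 n\rceil$ colours suffice for digraphs with $n\ge2$ vertices.
- Three colours suffice for graphs *if* the Kelly–Ulam reconstruction conjecture holds. They suffice for digraphs *if* Ramachandran's degree-associated reconstruction conjecture holds.
- Two colours suffice for certain pairs, including Stockmeyer's pairs and the Cai–Fürer–Immerman pairs over $K_n$ for $n\ge 4$.
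- *If* the reconstruction conjecture holds, then monadic second-order logic (MSO) with three set variables and two individual variables distinguishes all finite graphs.

Variables may be reused throughout. For comparison, no fixed number of variables distinguishes all finite graphs in first-order logic, even with counting quantifiers [3].

### New results

**Theorem A.** *If $G$ and $H$ are non-isomorphic structures, then $\forall$ has a winning strategy in $\mathbf G^3(G,H)$.*

This proves the conjecture and removes the reconstruction hypotheses from the results above.

**Theorem B.** *Every structure is defined up to isomorphism, among finite structures, by an MSO sentence of each of the following kinds:*

1. *one with three set variables and two individual variables;*
2. *one with two set variables and nine individual variables.*

*One set variable does not suffice with any fixed number of individual variables.*

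Thus the optimal number of colours in the Seurat game is two or three. I do not determine which. Section 6 shows that a pair of simple graphs requiring three colours would refute Harary's set reconstruction conjecture.

The idea is that $\forall$ makes $\exists$ build an isomorphism one vertex at a time. He cannot remember the order of the vertices already played. Instead he keeps a subset of them, called a *stack*, whose order can be recovered from its induced structure and one marked vertex. At each step, either the top of the stack can be forgotten or the stack can be extended.

### Notation

We write $X+v$ and $X-v$ for adding and deleting a vertex, and $G[X]$ for an induced substructure. Put $V=V(G)$. Primed objects belong to $H$, and $H=G$ is allowed.

The *type* $e(u,v)$ records whether $u=v$, and which of $(u,u),(u,v),(v,u),(v,v)$ lie in each relation. A map is a partial isomorphism exactly when it preserves all types.

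Vertices $a,b\notin Z$ are *twins over $Z$* if $e(a,a)=e(b,b)$ and $e(z,a)=e(z,b)$ for all $z\in Z$. For $A$ disjoint from $Z$, let $A/Z$ be the partition of $A$ into twin classes over $Z$.

## 2. Stacks

The first lemma follows from a result of Gao, Jackson and Seward [4] on periodic subsets of groups that differ in one element. We give a direct proof.

**Lemma 1.** *Let a finite group $\Gamma$ act on a set. Let $p$ be a point with trivial stabiliser, and let $N$ be a subset not containing $p$. Then $N$ or $N+p$ has trivial setwise stabiliser.*

*Proof.* Suppose that $h\ne1$ stabilises $N$ and $k\ne1$ stabilises $L=N+p$. Then $hp\notin L$ and $kp\in N$. Put $g=hk$, so that $gL=N+hp$.

Let $O$ be the $\langle g\rangle$-orbit of $p$. Since $|O\cap L|=|O\cap gL|$, we have $hp\in O$. As $p$ has trivial stabiliser, $h$ is a power of $g$. Hence $h$ commutes with $k=h^{-1}g$. But $hkp\in N$, whereas $khp\notin L$. ∎

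For $x\in X\subseteq V$, call $(X,x)$ *rigid* if the identity is the only automorphism of $G[X]$ fixing $x$. Recursively, call $(X,x)$ a *stack* with *top* $x$ if it is rigid and either

- $X=\{x\}$, or
- $(X-x,w)$ is a stack for some $w$, called a *predecessor* of $x$.

Being a stack depends only on the isomorphism type of $(G[X],x)$.

**Lemma 2.** *Let $x\notin S$, and let $a,b\notin S+x$ be twins over $S$ but not over $S+x$.*

1. *If $(S+x,x)$ is a stack, then $(S+x+v,v)$ is a stack for some $v\in\{a,b\}$.*
2. *If $(S+a,a)$ is a stack, then $(S+x+v,x)$ is a stack for some $v\in\{a,b\}$.*

*Proof.* Rename both $a$ and $b$ as $v$. Then $G[S+x+a]$ and $G[S+x+b]$ become two different structures on $Z=S+x+v$. They agree except on the pairs $(x,v)$ and $(v,x)$. Put $(p,q)=(x,v)$ in case 1 and $(p,q)=(v,x)$ in case 2.

Their common restriction to $Z-q$ is a stack with top $p$. Let $\Gamma$ be its automorphism group. For some relation or its converse, the out-neighbourhoods of $q$ in $Z-q$ in the two structures are $N$ and $N+p$, with $p\notin N$. By Lemma 1, one of these has trivial stabiliser in $\Gamma$. The corresponding structure has no nontrivial automorphism fixing $q$, so it is a stack with top $q$. ∎

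## 3. Moves with three colours

For triples of sets, write $(P,Q,R)\equiv(P',Q',R')$ if $\exists$ has a winning strategy from that position. Shorter tuples are padded with empty sets. The relation $\equiv$ is an equivalence relation, with transitivity obtained by composing strategies. It is invariant under permuting the colours on both sides.

If $\forall$ paints a Boolean combination of the other two colours, (C1) forces $\exists$ to paint the same combination. In particular, erasing a colour preserves $\equiv$.

**Lemma 3** ([1]). *If $(X)\equiv(X')$, then $|X|=|X'|$. This needs only two colours and (C1).*

*Proof.* Take a counterexample with $|X|<|X'|$ and $|X|$ minimal. Let $\forall$ paint $X'-y$ with a second colour, where $y\in X'$. A winning reply is a proper subset $Y$ of $X$. Then $(Y)\equiv(X'-y)$ is a smaller counterexample. ∎

A *state* is an ordered partition $\sigma=(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ of the vertex set, with empty parts allowed. We encode it by
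$$(P,Q)=(\sigma_1\cup\sigma_2,\ \sigma_1\cup\sigma_3),$$
and write $\sigma\equiv\sigma'$ if the encoding pairs are equivalent.

Equivalence of states is invariant under permuting the four parts on both sides. Indeed, swapping $P$ and $Q$ gives the transposition $(2\,3)$. Replacing $Q$ by $P\triangle Q$ or by its complement, using the third colour, gives $(1\,2)$ or $(3\,4)$ respectively.

Corresponding parts of equivalent states have equal size, by Lemma 3. The correspondence between their singleton parts is a partial isomorphism, by (C2).

Let $\sigma[U\to j]$ be the state obtained by moving the vertices of $U$ into part $j$. The next lemma obtains a single reply that is valid for two different moves.

**Lemma 4 (double move).** *Let $\sigma\equiv\sigma'$, let $i,j,k$ be distinct, and let $U\subseteq\sigma_i$. There is $U'\subseteq\sigma'_i$ with $|U'|=|U|$ such that*
$$\sigma[U\to j]\equiv\sigma'[U'\to j]\quad\text{and}\quad\sigma[U\to k]\equiv\sigma'[U'\to k].$$
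*If $U=\{u\}$ and $\sigma_l=\{v\}$ for some $l\ne i$, then the corresponding vertices satisfy $e(u,v)=e(u',v')$.*

*Proof.* Assume $(i,j,k)=(1,2,3)$. Let $\forall$ paint $R=(\sigma_1\setminus U)\cup\sigma_4$ with the third colour. By (C1), a winning reply has the form $R'=(\sigma'_1\setminus U')\cup\sigma'_4$ with $U'\subseteq\sigma_1'$. Lemma 3 gives $|U'|=|U|$.

Up to the order of the parts, $(P,R)$ encodes $\sigma[U\to2]$ and $(Q,R)$ encodes $\sigma[U\to3]$. This gives both equivalences. The last assertion follows from (C2), since $U$ and $\sigma_l$ are palette classes of $(P,Q,R)$. ∎

From now on the four parts are named $\mathsf S,\mathsf M,\mathsf A,\mathsf D$ (stack, marked, active, discarded). We write a state as $\langle S\mid M\mid A\rangle$, omitting the last part and the braces around singletons.

**Lemma 5 (changing the mark).** *Let $T,\{p\},\{q\},A$ be disjoint, and suppose that $\langle T\mid p\mid A\rangle\not\equiv\langle T\mid q\mid A\rangle$.*

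1. *If $\langle T+q\mid p\mid A\rangle\equiv\langle S'\mid p'\mid A'\rangle$, then there is $q'\in S'$ such that, with $T'=S'-q'$,*
$$\langle T\mid q\mid A\rangle\equiv\langle T'\mid q'\mid A'\rangle,\qquad \langle T\mid q\mid A+p\rangle\equiv\langle T'\mid q'\mid A'+p'\rangle.$$
2. *If $\langle T\mid p\mid A+q\rangle\equiv\langle T'\mid p'\mid B'\rangle$, then there is $q'\in B'$ such that, with $A'=B'-q'$,*
$$\langle T\mid p\mid A\rangle\equiv\langle T'\mid p'\mid A'\rangle,\qquad \langle T+p\mid q\mid A\rangle\equiv\langle T'+p'\mid q'\mid A'\rangle.$$

*Proof.* In both cases, double-move $q$ to $\mathsf M$ and $\mathsf D$. The reply $q'$ satisfies
$$\langle T\mid\{p,q\}\mid A\rangle\equiv\langle T'\mid\{p',q'\}\mid A'\rangle,\qquad \langle T\mid p\mid A\rangle\equiv\langle T'\mid p'\mid A'\rangle.$$
In the first of these equivalences, double-move $p$ to $\mathsf D$ and $\mathsf A$ in case 1, and to $\mathsf D$ and $\mathsf S$ in case 2. If the reply were $q'$, the move to $\mathsf D$ would give
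$$\langle T\mid q\mid A\rangle\equiv\langle T'\mid p'\mid A'\rangle\equiv\langle T\mid p\mid A\rangle,$$
contrary to hypothesis. So the reply is $p'$, and the conclusions follow. ∎

## 4. Proof of Theorem A

Given a partial isomorphism $\varphi$, say that $v$ *fits* $v'$ over $\varphi$ if $\varphi\cup\{v\mapsto v'\}$ is a partial isomorphism.

**Lemma 6 (reading a stack).** *Let $(X,x)$ be a stack and put $S=X-x$. Suppose that $\langle S\mid x\mid A\rangle\equiv\langle S'\mid x'\mid A'\rangle$, and put $X'=S'+x'$.*

1. *There is a unique isomorphism $\varphi:G[X]\to H[X']$ with $\varphi(x)=x'$.*
2. *There is a bijection $f:A\to A'$ such that every $v\in A$ fits $f(v)$ over $\varphi$.*
3. *If also $\langle S\mid x\mid A+v\rangle\equiv\langle S'\mid x'\mid A'+v'\rangle$, where $v\notin A$ and $v'\notin A'$, then $v$ fits $v'$ over $\varphi$.*

*Proof.* Uniqueness in (1) follows from rigidity. In particular, $\varphi$ does not depend on $A$.

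Part (3) follows from (2), applied to both equivalences. Indeed, $A+v$ contains one more twin of $v$ over $X$ than $A$ does. So $v$ fits one more vertex in $A'+v'$ than in $A'$.

We prove the lemma by induction on $|S|$.

*First suppose that $|A|\le1$.* If $A$ is nonempty, write $A=\{a\}$ and $A'=\{a'\}$. Otherwise ignore the references to $a$ below.

If $S=\emptyset$, then (1) and (2) follow from (C2). Otherwise let $w$ be a predecessor of $x$, and put $T=S-w$.

**Case 1: $(T+x,x)$ is a stack.** Double-move $w$ to $\mathsf D$ and $\mathsf A$, with reply $w'$. By induction there is an isomorphism $\varphi_0:G[T+x]\to H[X'-w']$ taking $x$ to $x'$. Over $\varphi_0$, the vertex $a$ fits $a'$ by (2), and $w$ fits $w'$ by (3). Lemma 4 also gives $e(w,a)=e(w',a')$. So $\varphi=\varphi_0\cup\{w\mapsto w'\}$ satisfies (1) and (2).

**Case 2: $(T+x,x)$ is not a stack.** By (1) for the stack $(T+w,w)$, we have $\langle T\mid x\mid A\rangle\not\equiv\langle T\mid w\mid A\rangle$. Apply Lemma 5(1) with $(p,q)=(x,w)$. By induction there is an isomorphism $\varphi_0:G[S]\to H[S']$ over which $a$ fits $a'$ and $x$ fits $x'$. The original equivalence gives $e(x,a)=e(x',a')$. So $\varphi=\varphi_0\cup\{x\mapsto x'\}$ satisfies (1) and (2).

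*Now let $A$ be arbitrary.* Moving all of $A$ to $\mathsf D$ reduces (1) to the case just proved.

For a class $C\in A/X$, move $A\setminus C$ to $\mathsf D$. We obtain $C'\subseteq A'$ with $|C'|=|C|$ and
$$\langle S\mid x\mid C\rangle\equiv\langle S'\mid x'\mid C'\rangle.$$
Given $c'\in C'$, move $C'-c'$ to $\mathsf D$, playing in $H$. The case $|A|=1$ shows that some vertex of $C$ fits $c'$. Hence every vertex of $C$ does.

It follows that different classes $C$ give disjoint sets $C'$. Since $|A|=|A'|$, these sets partition $A'$. This proves (2). ∎

Write $\sigma(X,A)=\langle X-x\mid x\mid A\rangle$ when $X$ is a stack with a specified top $x$. Put $\sigma(\emptyset,A)=\langle\emptyset\mid\emptyset\mid A\rangle$.

**Proposition 7.** *Let $X$ be empty or a stack, and suppose that $\sigma(X,A)\equiv\langle S'\mid M'\mid A'\rangle$. Put $X'=S'\cup M'$. Let $\varphi:X\to X'$ be the isomorphism of Lemma 6, or the empty map if $X=\emptyset$. Then $\varphi$ extends to an isomorphism $G[X\cup A]\to H[X'\cup A']$.*

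*Proof.* We use induction on $2|A|+|X|$. The case $A=\emptyset$ is trivial. If $X=\emptyset$, move any vertex of $A$ to $\mathsf M$ and apply induction.

Otherwise let $x$ be the top and put $S=X-x$. Call $z\in X$ *redundant* if $A/(X-z)=A/X$. We first observe:

$(*)$ *If $z$ is redundant, it suffices to extend $\varphi|_{X-z}$ to an isomorphism*
$$\theta:G[(X-z)\cup A]\to H[(X'-\varphi(z))\cup A'].$$

To see this, let $a\in A$. By Lemma 6(2), some $b\in A$ fits $\theta(a)$ over $\varphi$. Then $a$ and $b$ are twins over $X-z$, and hence over $X$. So $a$ fits $\theta(a)$ over $\varphi$. Thus $\theta\cup\varphi$ preserves all types, proving $(*)$.

**Case 1: $x$ is redundant.** If $S=\emptyset$, move $x$ to $\mathsf D$ and use induction and $(*)$. Otherwise let $w$ be a predecessor of $x$, and put $T=S-w$.

*Case 1a: $\langle T\mid x\mid A\rangle\not\equiv\langle T\mid w\mid A\rangle$.* Apply Lemma 5(1) with $(p,q)=(x,w)$. Let $\varphi_0$ be the resulting isomorphism on the stack $(S,w)$. By Lemma 6(3), $x$ fits $x'$ over $\varphi_0$. Uniqueness therefore gives $\varphi_0=\varphi|_S$. Apply induction to $\langle T\mid w\mid A\rangle$, and then $(*)$ with $z=x$.

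*Case 1b: $\langle T\mid x\mid A\rangle\equiv\langle T\mid w\mid A\rangle$.* Apply Lemma 6 to this equivalence within $G$, starting from the stack $(T+w,w)$. It shows that $(T+x,x)$ is a stack. It also shows that $A/(T+x)$ has as many classes as $A/(T+w)=A/X$. Since $A/X$ refines $A/(T+x)$, these two partitions are equal. Thus $w$ is redundant.

In the original equivalence, double-move $w$ to $\mathsf D$ and $\mathsf A$. By Lemma 6(3) and uniqueness, the resulting isomorphism on the stack $(T+x,x)$ is $\varphi|_{T+x}$. Apply induction to $\langle T\mid x\mid A\rangle$, and then $(*)$ with $z=w$.

**Case 2: $x$ is not redundant.** Choose $a,b\in A$ that are twins over $S$ but not over $X$.

*Case 2a: $(S+a,a)$ is a stack.* By Lemma 2(2), choose $v\in\{a,b\}$ such that $(X+v,x)$ is a stack. Double-move $v$ to $\mathsf D$ and $\mathsf S$, with reply $v'$. The move to $\mathsf D$ and Lemma 6(3) show that $v$ fits $v'$ over $\varphi$. The move to $\mathsf S$ gives
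$$\langle S+v\mid x\mid A-v\rangle\equiv\langle S'+v'\mid x'\mid A'-v'\rangle.$$
By uniqueness, the isomorphism on this new stack is $\varphi\cup\{v\mapsto v'\}$. Apply induction.

*Case 2b: $(S+a,a)$ is not a stack.* Then neither is $(S+b,b)$. By Lemma 2(1), choose $v\in\{a,b\}$ such that $(X+v,v)$ is a stack. Lemma 6(1) gives
$$\langle S\mid x\mid A-v\rangle\not\equiv\langle S\mid v\mid A-v\rangle.$$
So Lemma 5(2) gives $v'\in A'$ with
$$\langle S\mid x\mid A-v\rangle\equiv\langle S'\mid x'\mid A'-v'\rangle,\qquad\langle X\mid v\mid A-v\rangle\equiv\langle X'\mid v'\mid A'-v'\rangle.$$
By the first equivalence and Lemma 6(3), $v$ fits $v'$ over $\varphi$. The stack isomorphism for the second equivalence is therefore $\varphi\cup\{v\mapsto v'\}$. Apply induction. ∎

*Proof of Theorem A.* If $\exists$ wins $\mathbf G^3(G,H)$, then
$$\langle\emptyset\mid\emptyset\mid V(G)\rangle\equiv\langle\emptyset\mid\emptyset\mid V(H)\rangle.$$
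Proposition 7 gives $G\cong H$. The game is a reachability game with finitely many positions. So if $G\not\cong H$, then $\forall$ can force a win in a bounded number of rounds. ∎

## 5. Proof of Theorem B

The main task is to manage with two set variables. We will store only the stack, and define the active region from the stack and a few pebbles. The decomposition below adapts ideas from Goldberg's isomorphism algorithm [5] and the flips of Grohe and Neuen [6].

### 5.1 Modules

A vertex colouring $\chi$ is *equitable* if, for every type $t$ and colour class $D$, the number of $z\in D$ with $e(u,z)=t$ depends only on $\chi(u)$.

A set $B$ is a *module* for $\chi$ if any two vertices of $B$ with the same colour are twins over the complement of $B$. An equitable colouring restricts to an equitable colouring of any module. A module of a module is a module.

The least module containing a set $U$ is denoted $\operatorname{cl}(U)$. It is obtained by repeatedly adding every $z$ such that $e(u,z)\ne e(v,z)$ for some equally coloured $u,v$ already in the set. Any other colouring that induces the same partition on $\operatorname{cl}(U)$ gives the same closure of $U$.

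A *pattern* $\delta$ assigns a type to each ordered pair of colours. The *$\delta$-graph* joins distinct vertices $u,v$ unless both
$$e(u,v)=\delta(\chi(u),\chi(v))\quad\text{and}\quad e(v,u)=\delta(\chi(v),\chi(u)).$$
Its components are modules.

**Lemma 8.** *Let $K$ be an equitably coloured structure with at least two vertices. If every $\delta$-graph of $K$ is connected, then $K=\operatorname{cl}(p,q)$ for some $p,q$.*

*Proof.* Some two vertices have the same colour, since otherwise some $\delta$-graph is edgeless. Choose distinct, equally coloured $p,q$ such that $M=\operatorname{cl}(p,q)$ is as large as possible.

First, *$\operatorname{cl}(M\cap C)=M$ for every colour class $C$ meeting $M$.* Call distinct classes $C,D$ *linked* if $e$ is not constant on $(M\cap C)\times(M\cap D)$. In that case, equitability of $M$ implies that every vertex of $M\cap D$ distinguishes two vertices of $M\cap C$. Hence $M\cap D\subseteq\operatorname{cl}(M\cap C)$, and symmetrically.

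The vertices of $M$ whose classes are reachable by links from the class of $p$ form a module containing $p,q$. This module must be $M$. So all classes meeting $M$ are connected by links, which proves the assertion.

Second, *$K\setminus M$ is a module.* Otherwise some $u\in M$, in a class $C$, distinguishes two equally coloured vertices $y,z\notin M$. Every vertex of $M\cap C$ then distinguishes them. So $\operatorname{cl}(y,z)$ properly contains $M$, a contradiction.

Thus, for all classes $C,D$, the function $e$ is constant on each of
$$(C\cap M)\times(D\setminus M)\quad\text{and}\quad(C\setminus M)\times(D\cap M).$$
Suppose both products are nonempty and their respective values $s,t$ differ. A vertex of $C\setminus M$ has at least $|D\cap M|$ partners of type $t$ in $D$. By equitability, so does each vertex of $C\cap M$. Hence $e=t$ on $(C\cap M)\times(D\cap M)$. Counting from $D$ instead gives $e=s$ on that product, a contradiction.

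We can therefore choose $\delta(C,D)$ to agree with $e$ on both products. No edge of this $\delta$-graph leaves $M$, so $M=K$. ∎

### 5.2 A sequence of stacks

Fix $G$ with $n$ vertices. We construct pairs $(X_i,A_i)$, starting with $(X_0,A_0)=(\emptyset,V)$. Each $X_i$ is a list whose nonempty prefixes are stacks with their last elements on top. While $A_i\ne\emptyset$, proceed as follows.

- If $X_i$ is empty, *push* any vertex of $A_i$: remove it from $A_i$ and append it to the list.
- If the top $x$ satisfies $A_i/(X_i-x)=A_i/X_i$, *pop* it: delete it from the list and leave $A_i$ unchanged.
- Otherwise push a vertex of $A_i$ supplied by Lemma 2(1).

The quantity $2|A_i|+|X_i|$ decreases, so the process ends with $A_N=\emptyset$. Every step preserves the property
$$A_i/X_i=A_i/(V\setminus A_i).\tag{1}$$

For a list $X$, let $\chi_X$ be the result of $n$ rounds of colour refinement. The initial colour of $u$ records $e(u,u)$ and the index of $u$ in $X$, if any. Each round replaces $\chi(u)$ by the pair consisting of $\chi(u)$ and the multiset of all $(e(u,z),\chi(z))$. As usual, $\chi_X$ gives the coarsest equitable partition in which all vertices of $X$ are singletons. Write $\chi_i=\chi_{X_i}$, and write $\operatorname{cl}_i$ for the corresponding closure. By (1), $A_i$ is a $\chi_i$-module.

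**Lemma 9.** *Let $Y\subseteq Z$, and let $B$ be a $\chi_Y$-module disjoint from $Z$. Then $\chi_Y$ and $\chi_Z$ induce the same partition of $B$.*

*Proof.* Partition $B$ by $\chi_Y$ and its complement into singletons. This partition is equitable, so it refines $\chi_Z$. In turn, $\chi_Z$ refines $\chi_Y$. ∎

### 5.3 The pebble game

Consider the usual MSO game with two colours and nine pairs of pebbles (see [1, §3]). In each round, $\forall$ repaints a colour or places a pebble in one structure, and $\exists$ replies in the other. She must keep the correspondence between pebbled vertices a partial isomorphism that preserves both colours. If $\forall$ wins, then a sentence with two set variables and nine individual variables distinguishes the structures.

Write $(X;\bar u)\approx(X';\bar u')$ if $\exists$ wins with one colour on $X,X'$ and pebbles on $\bar u,\bar u'$. This is an equivalence relation. Forgetting pebbles or erasing a colour preserves her win, since she can play as though they were still present.

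Suppose that $(X;\bar u)\approx(X';\bar u')$ and that at least one pebble is free.

**(P1)** *There is a bijection $f:V\to V(H)$ with $(X;\bar u,z)\approx(X';\bar u',f(z))$ for every $z$.*

Group the vertices $z$ by the equivalence class of $(X;\bar u,z)$. Paint one group $R$ with the second colour, and let $R'$ be a winning reply. Pebbling any vertex of $R'$ forces a reply in $R$, so that vertex gives the same equivalence class. A pebble enforces (C1), so the proof of Lemma 3 gives $|R|=|R'|$ and $|V|=|V(H)|$. Different groups have disjoint replies, and (P1) follows.

**(P2)** *For each pebbled vertex $u$, we have $(X\triangle\{u\};\bar u)\approx(X'\triangle\{u'\};\bar u')$.*

Paint $X\triangle\{u\}$ with the second colour. The free pebble forces the stated reply.

We also need to read stacks in this game.

**(P3)** *If $(X,x)$ is a stack and $(X;x,u)\approx(X';x',u')$, there is a unique isomorphism $\varphi:G[X]\to H[X']$ taking $x$ to $x'$. Moreover, $e(z,u)=e(\varphi(z),u')$ for all $z\in X$.*

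This is clear for $|X|=1$. Otherwise pebble a predecessor $w$, and delete $x$ from $X$ using (P2). Apply induction to $(X-x;w,x)$ and $(X-x;w,u)$. By uniqueness, both applications give the same isomorphism on $X-x$. Extend it by $x\mapsto x'$.

Now fix equivalent positions $\pi\approx\pi'$ using at most six pebbles. Call relations $R$ on $G$ and $R'$ on $H$, of the same arity at most three, *matched* if
$$(\pi,\bar a)\approx(\pi',\bar a')\quad\Longrightarrow\quad(\bar a\in R\iff\bar a'\in R').$$
In arity zero, this means that two truth values agree.

Atomic relations and corresponding pebbled singletons are matched. If $\pi$ carries a stack with its top pebbled, then $\{z\}$ and $\{\varphi(z)\}$ are matched for each stack vertex $z$, by (P3). Matched relations remain matched when pebbles are added. They are closed under Boolean operations, rearranging arguments and adding dummy arguments. By (P1), they are also closed under counting quantifiers.

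Consequently, *applying the same finite sequence of these operations on both sides, with arities at most three, gives matched relations.* In particular, order $X'$ using $\varphi$ and run colour refinement in $H$. Colour classes with the same name are then matched. So are the closures of corresponding pebbled pairs.

### 5.4 The induction

Let $[i;p,q]$ be the position with $X_i$ painted and with pebbles on its top (if any), on $p$ and on $q$.

**Proposition 10.** *Suppose that $\pi=[i;p,q]\approx\pi'$. Let $B\subseteq A_i$ be a $\chi_i$-module matched with $B'$. Then there is an isomorphism $G[B]\to H[B']$ carrying $\chi_i$ to $\chi_i'$.*

*Proof.* We use downward induction on $i$. For $i=N$, both sets are empty. Let $i<N$.

**Step 1: the case $B=\operatorname{cl}_i(p,q)$ and $B'=\operatorname{cl}'_i(p',q')$.**

Pebble the top of $X_{i+1}$, if any. Use (P2) to perform the push or pop, and forget the pebble on the old top. We obtain
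$$\pi_+=[i+1;p,q]\approx\pi'_+.$$
By (P3), the old and new stack isomorphisms agree on the shorter stack. So, over whichever of $\pi,\pi_+$ carries the longer stack, the classes of both $\chi_i$ and $\chi_{i+1}$ are matched. So are $B$ and $B'$.

*Suppose that the step is a pop, or a push of a vertex outside $B$.* Then $\chi_i$ and $\chi_{i+1}$ induce the same partition on $B$. For a push, this is Lemma 9 applied to $B$. For a pop, apply Lemma 9 to the $\chi_{i+1}$-module $A_{i+1}=A_i$.

By matching, the same pairs of old and new colours occur in $B$ and in $B'$. Hence the old and new colourings of these sets differ by the same renaming. It follows that
$$B=\operatorname{cl}_{i+1}(p,q)\subseteq A_{i+1},\qquad B'=\operatorname{cl}'_{i+1}(p',q').$$
So $B$ is a $\chi_{i+1}$-module matched with $B'$ over $\pi_+$. Induction gives the required isomorphism.

*Suppose that the step pushes $v\in B$.* Then $v'\in B'$. The set $B-v\subseteq A_{i+1}$ is a $\chi_{i+1}$-module matched with $B'-v'$ over $\pi_+$. Induction gives an isomorphism between these sets preserving the new colours.

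The new colour of a vertex $u$ determines its old colour and $e(u,v)$. By matching, the same rule holds in $H$ with $v'$ in place of $v$. Adding $v\mapsto v'$ therefore gives the required isomorphism.

**Step 2: arbitrary $B$.**

We may assume that $B\neq\emptyset$. Fix an ordering of the finitely many patterns on the colours of $\chi_i$. Put $\mathcal P_0=\{B\}$. Obtain $\mathcal P_{j+1}$ by splitting each block of $\mathcal P_j$ into the components of its first disconnected induced $\delta$-graph. A block with no such graph is left unchanged. Define $\mathcal P'_j$ from $B'$ by the same rule.

Reachability is computed by iterating relational composition, which uses arity three. Hence the equivalence relations of $\mathcal P_j$ and $\mathcal P'_j$ are matched. All blocks in $G$ are modules, and no block of $\mathcal P_n$ can be split further.

We prove the following by downward induction on $j\le n$:

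> If $r\in B$ and $(\pi,r)\approx(\pi',r')$, then the blocks $K\in\mathcal P_j$ and $K'\in\mathcal P'_j$ containing $r$ and $r'$ are isomorphic as coloured structures.

Let $j=n$. If $K$ is a singleton, then $K'$ is a singleton of the same colour. Otherwise Lemma 8 gives $K=\operatorname{cl}_i(p_1,q_1)$ for some $p_1,q_1$. Pebble these two vertices, so that at most six pebbles are in use. Matching gives $K'=\operatorname{cl}'_i(p_1',q_1')$. Forget the pebbles on $p,q,r$ and apply Step 1.

Let $j<n$. Apply (P1) to $(\pi,r)$. The resulting bijection $f$ maps $K$ onto $K'$. By induction, for each $z\in K$, the level-$(j+1)$ blocks containing $z$ and $f(z)$ are isomorphic as coloured structures. Counting vertices shows that $K$ and $K'$ contain equally many sub-blocks of each coloured isomorphism type.

If $K$ is not split, we are done. Otherwise matching shows that $K'$ is split by the same pattern $\delta$. On both sides, $\delta$ determines all types between different sub-blocks. Coloured isomorphisms between the sub-blocks therefore combine into one from $K$ to $K'$.

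The case $j=0$ proves the proposition. ∎

*Proof of Theorem B.* Suppose that $\exists$ wins the game with two colours and nine pebbles. Proposition 10, with $i=0$, $B=V$ and arbitrary $p,q$, gives $G\cong H$. Thus sentences of kind (2) distinguish all non-isomorphic structures.

Sentences of kind (1) do so by Theorem A. Indeed, rounds of the Seurat game translate into set quantifiers, and the tests in (C1) and (C2) use two individual variables (see [1, §3]).

Having at least $n$ vertices is expressible with two set variables and one individual variable: assert the existence of a chain of $n$ strict inclusions, using the set variables alternately. So having exactly $n$ vertices is expressible too. Conjoin this with sentences separating $G$ from the finitely many other isomorphism types of its size. The result defines $G$.

For the lower bound, play with one colour and $m\ge1$ pebbles on two edgeless graphs with at least $3m$ vertices each. Call the painted set and its complement the two *cells*. Player $\exists$ maintains a colour-preserving partial isomorphism. She also ensures that corresponding cells either have equal size or both have size at least $m$.

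This invariant lets her answer every pebble move. After a repainting, she first copies the colours of the pebbled vertices. If one new cell has fewer than $m$ vertices, she matches its size exactly. Otherwise she puts at least $m$ unpebbled vertices in each cell. She therefore never loses. ∎

## 6. A consequence and the remaining case

**Relation algebras.** Egrot and Hirsch proposed a route to proving that representable relation algebras have no finite-variable first-order axiomatisation ([1, Theorem 2.1] and [2]). It requires, for arbitrarily large $k$, finite digraphs $G,H$ such that:

- $\exists$ wins $\mathbf G^k(G,H)$;
- every two-point partial homomorphism $H\to H$ extends to a homomorphism;
- some two-point partial homomorphism $G\to H$ does not extend.

For $k\ge3$, the first condition gives $G\cong H$ by Theorem A. The other two conditions then contradict each other. So no such finite digraphs exist. This does not decide the axiomatisation problem itself.

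**Two colours.** Harary's set reconstruction conjecture [7] states that a simple graph with at least four vertices is determined by the *set* of isomorphism types of its vertex-deleted subgraphs.

**Proposition 11.** *If this conjecture holds, then two colours distinguish all non-isomorphic finite simple graphs.*

*Proof.* We show by induction on $|X|$ that $(X)\equiv(X')$ in the two-colour game implies $G[X]\cong H[X']$. The sizes agree by Lemma 3, and (C2) settles $|X|\le2$.

Painting $X-v$ forces a reply of the form $X'-v'$, and conversely. By induction, the two induced graphs have the same set of vertex-deleted subgraphs. For $|X|\ge4$, the conjecture applies.

For $|X|=3$, the only non-isomorphic pair with the same such set consists of the path and the graph with one edge. These are separated by painting the isolated vertex, using Lemma 3 and (C2). Finally, take $X=V$. ∎

Whether two colours suffice unconditionally remains open.
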